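# Noisy Blackwell-Monotone Updating Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** An updating rule is Blackwell monotone if better information never lowers the agent's true expected payoff. Whitmeyer showed that, among deterministic distortions of the Bayesian posterior, only Bayes' law has the strict form of this property. We allow the distortion to be random, and this uniqueness disappears. With an atomless prior, we find all Blackwell-monotone random distortions. The agent averages the Bayesian posterior with an anchor drawn independently of the evidence. She puts a uniformly distributed weight on the posterior, and a weight on the anchor that is stochastically concave in the posterior. Every such rule that responds to evidence is strictly Blackwell monotone. The same characterization holds with finitely many states, at least three, if the noise is low-dimensional at a single posterior. For agents who keep their prior when they learn nothing, we obtain a sharp lower bound on the noise that must accompany a given bias.

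## 1 Introduction

Blackwell's (1953) theorem gives a Bayesian a guarantee: whatever decision she faces, a more informative experiment serves her at least as well. Whitmeyer (2023) calls this property *Blackwell monotonicity* and asks who else has it. His main answer is essentially no one. If an agent's belief is a fixed function of the Bayesian posterior, information never harms her, and every improvement in information helps her in some problem, then she is Bayesian.

This paper asks the same question of an agent whose updating is noisy, so that the Bayesian posterior determines only the *distribution* of her belief. Equivalently, we study the average welfare of a population whose members have different biases.

The answer is very different. An agent who always moves halfway from her prior to the Bayesian posterior is sometimes harmed by more information. An agent who moves a uniformly distributed fraction of the way never is, in any decision problem and with any number of states. Yet after informative news her belief is wrong with probability one.

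Our main result, Theorem 3.2, shows that one mechanism accounts for every example of this kind. With an atomless prior, a rule is Blackwell monotone if and only if, at Bayesian posterior $\mu$, the agent's belief can be written as

$$q=\frac{U\mu+CZ}{U+C}.$$

Here $Z$ is a random belief, the *anchor*, whose distribution does not depend on $\mu$. The weight $C$ on the anchor is concave in $\mu$ in the sense of second-order stochastic dominance. The weight $U$ on the evidence is independent of both and uniform on $(0,1)$. We assume no continuity and no functional form. The anchor, the linear averaging and the uniform distribution all follow from the requirement that information not hurt.

Theorem 3.3 gives the same characterization with $n\ge3$ states, provided that at some posterior the agent's possible beliefs span at most $n-2$ dimensions. This covers every deterministic rule. It also covers every *grounded* rule, meaning one that returns the prior when nothing has been learned. An example shows that the proviso cannot be dropped, and we do not classify the finite-state rules that violate it. Appendix B treats two states without any proviso.

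Three consequences follow. First, in these settings a finite population is Blackwell monotone only if it behaves like a mixture of Bayesians and agents who ignore evidence. Second, among grounded rules, an explicit density condition identifies those under which information is valuable both objectively and in the agent's own eyes. Third, bias requires a great deal of noise. If a grounded, Blackwell-monotone agent moves on average $90\%$ of the way to the Bayesian posterior, the standard deviation of that fraction exceeds $13$ percentage points.

### 1.1 Related Work

The closest work is Whitmeyer (2023), whose definitions we adopt, along with his reduction of monotonicity to convexity of the agent's payoff. He studies systematic distortions in the sense of de Clippel and Zhang (2022), as well as two classes of deterministic rules that depend on the whole experiment. We keep the distortion systematic and make it random. Morris and Shin (1997) and Braghieri (2023) determine when a non-Bayesian is better off with an experiment than with none. Yang and Yang (2026) identify the deterministic distortions for which comparison by garbling has a dual description in terms of value.

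Iqbal and Rainforth (2026) observe that, for a fixed loss function, averaging over decision rules can restore monotonicity that each rule lacks. We determine when averaging over beliefs does so in all decision problems at once. Our density condition recalls Hildenbrand (1983), in which a decreasing density of incomes yields the law of demand in the aggregate.

Several tools are borrowed. The envelope identity behind sufficiency is the one used in mechanism design to compute payments by shrinking a report by a random factor (Babaioff, Kleinberg and Slivkins, 2013; Dughmi et al., 2017, Appendix A). We use Khintchine's representation of decreasing densities (Feller, 1971, §V.9) and the duality between integrated distribution and quantile functions (Ogryczak and Ruszczyński, 2002). Our use of a rich state space follows the classical argument that an infinite-dimensional Banach space has no analogue of Lebesgue measure (Sudakov, 1959). Finally, a monotone rule induces an additive operator on convex functions. Hofstätter and Knoerr (2022) classify such operators under symmetry assumptions that are absent here.

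### 1.2 Why Not Underreact at Random?

Consider the example in Whitmeyer's §1.2. There are two equally likely states, and $\mu$ is the probability of the high one. A safe action pays $0$, and a risky action pays $50(\mu-3/5)$ in expectation. The agent is conservative in the manner of Edwards (1968): her belief is $1/2+s(\mu-1/2)$.

One experiment produces the posteriors $0$, $5/8$ and $7/8$ with equal probability. A less informative one pools the last two into $3/4$. If $s=1/2$, the agent fails to act at $5/8$. She earns $55/12$ from the better experiment and $5$ from the worse.

Now let $s$ be uniform on $[0,1]$. She never takes the risky action when $\mu\le3/5$. When $\mu>3/5$, she takes it with probability $(\mu-3/5)/(\mu-1/2)$, and so earns

$$\frac{50(\mu-3/5)^2}{\mu-1/2}.$$

Her payoff is now convex in $\mu$. The better experiment is worth $31/9$ and the worse is worth $3$.

A fixed weight creates a jump in the payoff, and a garbling can exploit that jump. Noise spreads the jump out. The question is which kinds of noise do this correctly in every decision problem.

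## 2 Setup

The state space $\Theta$ is a compact metric space. Let $\mathcal C$ be the space of continuous functions on it, $M$ the space of finite signed Borel measures, and $\Delta\subset M$ the set of beliefs, with the weak topology. We write $\ell\cdot x=\int\ell\,dx$. The prior is $\mu_0$. When $\Theta$ is finite, $n=|\Theta|$ and $\mu_0$ has full support.

An experiment has finitely many realizations, whose likelihoods are measurable and bounded away from zero. Its Bayesian posteriors therefore lie in

$$\Delta^\circ=\{\mu\in\Delta:\ \mu\text{ has a }\mu_0\text{-density that is bounded and bounded away from }0\}.$$

With finitely many states, this is the interior of the simplex. In general, every segment in $\Delta^\circ$ can be prolonged within $\Delta^\circ$ at both ends. We identify an experiment with its distribution of posteriors $\rho$, which may be any finitely supported distribution on $\Delta^\circ$ with mean $\mu_0$. We write $\rho\succeq\rho'$ if $\rho$ is a mean-preserving spread of $\rho'$, and $\rho\succ\rho'$ if also $\rho\ne\rho'$.

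An **updating rule** is a family $(\kappa_\mu)_{\mu\in\Delta^\circ}$ of Borel probability measures on $\Delta$. At Bayesian posterior $\mu$, the decision-maker (DM) holds a belief $q$ drawn from $\kappa_\mu$, conditionally independently of the state. The rule is **constant** if $\kappa_\mu$ does not depend on $\mu$, and **grounded** if $\kappa_{\mu_0}=\delta_{\mu_0}$.

A **decision problem** consists of a compact metric action set $A$, a continuous utility $u:A\times\Theta\to\mathbb R$, and a Borel selection $a^*(q)\in\arg\max_a u_a\cdot q$, where $u_a=u(a,\cdot)$. Put $V(x)=\max_a u_a\cdot x$ for every $x\in M$. This function is convex and positively homogeneous. The DM's true expected payoff at posterior $\mu$ is

$$W(\mu)=\int u_{a^*(q)}\cdot\mu\ \kappa_\mu(dq).$$

**Definition 2.1.** A rule is **Blackwell monotone** if $\mathbb E_\rho W\ge\mathbb E_{\rho'}W$ in every decision problem whenever $\rho\succeq\rho'$. It is **strictly** so if, in addition, each pair $\rho\succ\rho'$ gives a strict inequality in some problem. **Non-paternalistic** monotonicity is defined in the same way, with $\int V\,d\kappa_\mu$ in place of $W(\mu)$.

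A **triple** consists of distinct $\mu',\mu''\in\Delta^\circ$ and a point $\mu=\lambda\mu'+(1-\lambda)\mu''$ with $0<\lambda<1$. A function $J$ is *convex at the triple* if $J(\mu)\le\lambda J(\mu')+(1-\lambda)J(\mu'')$.

A rule is Blackwell monotone exactly when $W$ is convex in every problem. One direction is Jensen's inequality. For the other, every $\mu\in\Delta^\circ$ is a posterior of some experiment, and splitting it into $\mu'$ and $\mu''$ improves that experiment. The same reasoning applies to the non-paternalistic notion.

We often use the **bet** on $\ell\in\mathcal C$. This is the problem with payoffs $0$ and $\ell$ in which ties go to $0$, so that

$$W_\ell(\mu)=(\ell\cdot\mu)\,\kappa_\mu(\ell\cdot q>0).$$

### 2.1 Why Noise?

Estimated updating rules have included an error term since Grether (1980), and models of cognitive imprecision treat that error as part of the agent's reasoning (Woodford, 2020). Moreover, a regulator deciding what to disclose faces many people at once. Even if each of them distorts deterministically, their average welfare is $W$, with $\kappa_\mu$ the cross-sectional distribution of beliefs. Blackwell monotonicity then says that fuller disclosure never lowers average welfare.

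## 3 Blackwell-Monotone Noisy Rules

We begin with the class of rules that the theorems single out.

**Definition 3.1.** A rule is **randomly conservative** if for each $\mu\in\Delta^\circ$ there is a distribution $\mathbb P_\mu$ of a pair $(C,Z)\in[0,\infty]\times\Delta$ such that:

1. With $U$ uniform on $(0,1)$ and independent of $(C,Z)$, the belief
$$q=\frac{U\mu+CZ}{U+C}\qquad(q=Z\text{ if }C=\infty)$$
has distribution $\kappa_\mu$.
2. The distribution $\nu$ of $Z$ does not depend on $\mu$.
3. For every Borel $B\subseteq\Delta$, the function
$$\Psi_B(\mu,y)=\mathbb E_\mu\big[(y-C)^+\mathbf 1\{Z\in B\}\big]$$
is convex on $\Delta^\circ\times\mathbb R$.

Condition 3 says that, given the anchor, the average of the lowest fraction $p$ of the values of $C$ is concave in $\mu$, for every $p$ (see Lemma A.1). It holds whenever the distribution of $(C,Z)$ does not depend on $\mu$. It also holds whenever $C=c(\mu,Z)$ for a nonnegative function $c$ that is concave in $\mu$. Bayes' law is the case $C=0$. A small positive constant $C$ gives a non-Bayesian rule as close to Bayes' law as we like.

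**Theorem 3.2.** *Let the prior be atomless. An updating rule is Blackwell monotone if and only if it is randomly conservative. It is strictly Blackwell monotone if and only if it is randomly conservative and not constant.*

**Theorem 3.3.** *Let there be $n\ge3$ states. Both equivalences in Theorem 3.2 hold for every rule such that some $\kappa_{\mu^*}$ is concentrated on a linear subspace of $\mathbb R^n$ of dimension at most $n-2$.*

Both theorems follow at once from the next three results, which are proved in Appendix A.

**Proposition 3.4.** *On any state space, a randomly conservative rule is Blackwell monotone. If it is not constant, it is strictly Blackwell monotone.*

A constant rule has an affine $W$, so it is not strictly monotone. To see the role of the uniform weight, fix $Z=z$ and $C=c<\infty$. When $U=t$, the DM maximizes against the measure $t\mu+cz$. By the envelope theorem, her true payoff is the derivative of $V(t\mu+cz)$ in $t$. Averaging over a uniform $t$ integrates this derivative, and leaves

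$$V(\mu+cz)-cV(z),\tag{1}$$

which is convex in $\mu$. This argument works on all of $\Delta$. So when the distribution of $(C,Z)$ does not depend on $\mu$, monotonicity extends to experiments that rule out states, such as those in §1.2.

For the converse, we need the noise to leave two directions unused. Call a rule **thin** if there is a Borel linear subspace $E\subseteq M$ such that some two posteriors are linearly independent modulo $E$, and

$$\kappa_\mu(E+\mathbb R\mu)=1\quad\text{for all }\mu\in\Delta^\circ\setminus E.$$

**Lemma 3.5.** *Under the hypotheses of either theorem, a Blackwell-monotone rule is thin.*

With an atomless prior, the beliefs that the DM may hold at one posterior cannot fill out all the directions in which evidence can point. Monotonicity carries this fact from one posterior to the others.

**Proposition 3.6.** *A thin, Blackwell-monotone rule is randomly conservative.*

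The theorems also show where the deterministic uniqueness result comes from. Any weight $C$ strictly between $0$ and $\infty$ spreads the DM's belief over a continuum.

**Corollary 3.7.** *Under the hypotheses of either theorem, suppose each $\kappa_\mu$ is concentrated on a countable set. Then the rule is Blackwell monotone if and only if $\kappa_\mu=p\delta_\mu+(1-p)\eta$ for a fixed $p\in[0,1]$ and a fixed distribution $\eta$.*

In particular, a deterministic monotone rule is constant or Bayesian. With finitely many states, this recovers Whitmeyer's Proposition 3.4(ii).

The hypothesis of Theorem 3.3 cannot be omitted.

**Example 3.8.** With $n\ge2$ states, let the DM rule out state $\theta$ with probability $(1-\mu(\theta))/(n-1)$, and then draw her belief uniformly from the facet $\{q:q(\theta)=0\}$. This rule is Blackwell monotone but not randomly conservative (Appendix A.5). With two states it is probability matching.

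### 3.1 Sketching the Grounded Case

The reason for Proposition 3.6 is easiest to see when the rule is grounded and there are at least three states.

**1. Beliefs lie between the prior and the posterior.** Otherwise the DM sometimes accepts a bet that is bad under both, and she would be better off uninformed. So $q$ is proportional to $r\mu+\mu_0$ for a random $r\in[0,\infty]$.

**2. One convex function describes all bets.** Normalize $\ell\cdot\mu_0=-1$ and put $y=\ell\cdot\mu$. The bet on $\ell$ earns $\Psi(\mu,y)=y\,\mathbb P_\mu(ry>1)$. With three states, we can choose the stakes $y$ freely at any two posteriors that are not collinear with the prior. Convexity of every $W_\ell$ therefore makes $\Psi$ jointly convex.

**3. Convexity in the stakes produces the uniform weight.** A convex function lying between $0$ and $y^+$ has the form $\mathbb E(y-C)^+$. Hence, for $y>0$,
$$\mathbb P_\mu(r>1/y)=\mathbb E(1-C/y)^+=\mathbb P(U/C>1/y).$$

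In general there is no known anchor, and mistakes made in one direction might offset those made in another. The main additional step rules this out. We offer the DM large side bets that are worth exactly zero at the Bayesian posteriors being compared. She takes one of them unless her error points in a prescribed set of directions. Monotonicity must therefore hold for each direction of error separately, and we can run the argument above one direction at a time.

## 4 Grounded Rules

Throughout this section, either the prior is atomless or there are $n\ge3$ states. Proofs are in Appendix A.6.

**Proposition 4.1.** *A grounded rule is Blackwell monotone if and only if it can be written as*
$$q=\mu_0+s(\mu-\mu_0),\qquad s=\frac U{U+C},$$
*where $U$ is uniform and independent of $C$, and the quantile function $Q_\mu$ of $C$ is such that $\int_0^pQ_\mu\in[0,\infty]$ is concave in $\mu$ for every $p\in[0,1]$. In that case the mean weight $\mathbb E_\mu s$ is convex in $\mu$.*

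### 4.1 Monotonicity from Both Perspectives

Whitmeyer's second main theorem says that the deterministic rules under which the DM herself always values information are the affine ones. Of those, only Bayes' law and the constant rules are also monotone in the paternalistic sense. With noise, the two notions overlap in an infinite-dimensional family.

**Proposition 4.2.** *A grounded rule is both Blackwell monotone and non-paternalistically Blackwell monotone if and only if $q=\mu_0+s(\mu-\mu_0)$, where the distribution of $s\in[0,1]$ does not depend on $\mu$ and has on $(0,1)$ a density $f$ such that*
$$(1-s)^2f(s)\ \text{ is nonincreasing}.$$
*Atoms at $0$ and $1$ are unrestricted.*

For example, a $\operatorname{Beta}(\alpha,\beta)$ weight qualifies exactly when $\alpha\le1$. The uniform weight of §1.2 is included, and every mean weight in $(0,1)$ is possible.

### 4.2 How Much Noise?

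**Proposition 4.3.** *For a grounded, Blackwell-monotone rule and any $\mu\neq\mu_0$, let $b=\mathbb E_\mu(1-s)$ and $d=\mathbb E_\mu[(1-s)^2]$. Then*
$$b\le\frac{d\log(1/d)}{1-d},$$
*where the right side is extended continuously to $d\in\{0,1\}$. For every $b\in[0,1]$, a rule with constant $C$ attains equality.*

The variance of $s$ is $d-b^2$. A mean weight of $0.9$ thus requires a standard deviation above $0.13$, and a mean weight of $0.5$ requires one above $0.18$. As the bias $b$ tends to zero, the least possible variance is asymptotic to $b/\log(1/b)$. The noise in a nearly Bayesian monotone rule is therefore far larger than its bias.

## A Omitted Proofs

We give $M$ the $\sigma$-algebra generated by the maps $x\mapsto\ell\cdot x$. It is a standard Borel space, on which the vector operations and the total variation norm are Borel. We use three standard facts.

- **(F1)** An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse (Kechris, 1995, 15.2).
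- **(F2)** If $f$ is a Borel map between standard Borel spaces, every Borel set that is a union of fibers of $f$ is the preimage of a Borel set (Blackwell's theorem; Kechris, 1995, 14.16).
- **(F3)** The map sending $x\in M$ to the density $x^{ac}\in L^1(\mu_0)$ of its absolutely continuous part is linear and Borel (see Dubins and Freedman, 1964).

### A.1 Proposition 3.4 Proof

Fix a randomly conservative rule. Let $Q^z_x$ be the quantile function of $C$ given $Z=z$ under $\mathbb P_x$, and let $L^z_x(p)=\int_0^pQ_x^z$.

**Lemma A.1.** *(a) $\mathbb P_x(C<\infty,\,Z\in B)$ does not depend on $x$.*

*(b) Fix a triple. For $\nu$-almost every $z$, we have $L^z_\mu\ge\lambda L^z_{\mu'}+(1-\lambda)L^z_{\mu''}$, and*
$$\int_0^1\phi(Q^z_\mu)\le\int_0^1\phi\big(\lambda Q^z_{\mu'}+(1-\lambda)Q^z_{\mu''}\big)\tag{2}$$
*for every nonincreasing $\phi:[0,\infty]\to\mathbb R$ that is convex and continuous on $[0,\infty)$.*

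*Proof.* (a) The probability equals $\lim_{y\to\infty}\Psi_B(x,y)/y$. Any distinct $\mu,\mu'$ can be completed to a triple. Since $\Psi_B(\mu'',0)=0$, convexity gives $\Psi_B(\mu,\lambda y)\le\lambda\Psi_B(\mu',y)$. So the probability at $\mu$ is at most that at $\mu'$. Now exchange their roles.

(b) Put $\psi^z(x,y)=\int_0^1(y-Q^z_x)^+$. Because condition 3 holds for every $B$, for almost every $z$ we have
$$\psi^z\big(\mu,\lambda y'+(1-\lambda)y''\big)\le\lambda\psi^z(\mu',y')+(1-\lambda)\psi^z(\mu'',y'')$$
for all rational $y',y''$, and hence for all real ones. Moreover,
$$L^z_x(p)=\sup_{y}\{py-\psi^z(x,y)\},\qquad \psi^z(x,y)=\max_{p\in[0,1]}\{py-L_x^z(p)\}.\tag{3}$$
Indeed, $\psi^z(x,y)\ge\int_0^p(y-Q^z_x)$ always. Equality holds when $p=\mathbb P_x(C\le y\mid z)$, and when $y=Q_x^z(p)<\infty$. If $Q^z_x(p)=\infty$, the first identity follows by letting $y\to\infty$.

The first identity in (3) yields the inequality for $L$. The second, which holds for any quantile function, then yields (2) for $\phi(c)=(y-c)^+$. Dividing by $y$ and letting $y\to\infty$ yields it for $\mathbf 1\{c<\infty\}$. Every admissible $\phi$ has the form
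$$\phi(c)=\phi(\infty)+k\mathbf 1\{c<\infty\}+\int(y-c)^+\,m(dy)$$
with $k\ge0$ and $m$ a positive measure, so (2) follows. ∎

*Monotonicity.* Fix a decision problem. Define $g_z(\mu,c)$ by (1) for $c<\infty$, and put $g_z(\mu,\infty)=u_{a^*(z)}\cdot\mu$.

This is the DM's expected payoff given $(C,Z)=(c,z)$. For $c=\infty$ that is immediate. For $c<\infty$, her action $a$ when $U=t$ maximizes $u_a\cdot(t\mu+cz)$. Thus $u_a\cdot\mu$ is a subgradient of the convex Lipschitz function $t\mapsto V(t\mu+cz)$, however ties are broken. Integrating over $t$ gives (1).

The function $g_z$ is nonincreasing in $c\in[0,\infty]$, because $V$ is subadditive and $V(\mu+cz)\ge u_{a^*(z)}\cdot(\mu+cz)$. It is jointly convex for finite $c$. The convexity inequality persists when an endpoint has $c=\infty$, because $g_z(\cdot,\infty)$ is affine and lies below each $g_z(\cdot,c)$.

Fix a triple and write $\bar Q^z=\lambda Q^z_{\mu'}+(1-\lambda)Q^z_{\mu''}$. By (2), for almost every $z$,
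$$\int_0^1 g_z(\mu,Q^z_\mu)\le\int_0^1g_z(\mu,\bar Q^z)\le\lambda\int_0^1g_z(\mu',Q^z_{\mu'})+(1-\lambda)\int_0^1g_z(\mu'',Q^z_{\mu''}).\tag{4}$$
Integrating against $\nu$ shows that $W$ is convex.

*Strictness.* Suppose the rule is not constant. By Lemma A.1(a), $p(z)=\mathbb P_x(C<\infty\mid z)$ does not depend on $x$, up to null sets. It is positive on a set of positive measure, since otherwise $\kappa_x=\nu$ for all $x$.

Let $(f_j)$ be dense in the unit ball of $\mathcal C$. Define an inner product on $M$ by $\langle x,x'\rangle=\sum_j2^{-j}(f_j\cdot x)(f_j\cdot x')$, with norm $|\cdot|$. Take $A=\Delta$ and $u(a,\theta)=2\langle a,\delta_\theta\rangle-|a|^2$. Then $a^*(q)=q$ and
$$g_z(\mu,c)=2\langle z,\mu\rangle-|z|^2+\frac{|\mu-z|^2}{1+c}.$$
It suffices to show that $W$ is strictly convex in this problem.

Suppose equality holds at a triple. Fix a countable dense subset of the line through $\mu',\mu''$ in $\Delta^\circ$, containing both points. Choose $z$ with $p(z)>0$ such that (4) holds with equality and Lemma A.1(b) holds for every triple from this subset. For almost every $p<p(z)$, both quantiles are finite, and equality forces
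$$\frac{\mu'-z}{1+Q^z_{\mu'}(p)}=\frac{\mu''-z}{1+Q^z_{\mu''}(p)}.$$
After exchanging $\mu'$ and $\mu''$ if necessary, there is $\tau\in(0,1)$ with $\mu'-z=\tau(\mu''-z)$ and $1+Q^z_{\mu'}=\tau(1+Q^z_{\mu''})$ on this range. Integrating up to $p=p(z)/2$ gives $L^z_{\mu'}(p)<\tau L^z_{\mu''}(p)<\infty$.

But for $0<t<\tau$, the point $z+t(\mu''-z)$ lies on the same line and in $\Delta^\circ$. For a dense set of such $t$, Lemma A.1(b) and $L\ge0$ give
$$L^z_{\mu'}(p)\ge\frac{\tau-t}{1-t}L^z_{\mu''}(p).$$
Letting $t\to0$ produces a contradiction. ∎

### A.2 Isolating the Direction of an Error

Fix a triple and let $P=\operatorname{span}\{\mu',\mu''\}$. Call a Borel set $D\subseteq\Delta\setminus P$ **saturated** if, whenever it contains $q$, it contains every belief in $tq+P$ for every $t>0$.

**Lemma A.2.** *Let the rule be Blackwell monotone. Take a decision problem such that, for each $x\in\{\mu,\mu',\mu''\}$, we have $V(q)<0$ for $\kappa_x$-almost every $q\in P$. Then for every saturated $D$, the function*
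$$J_D(x)=\int_Du_{a^*(q)}\cdot x\ \kappa_x(dq)$$
*is convex at the triple.*

*Proof.* Let $\mathcal W=\{w\in\mathcal C:w\cdot\mu'=w\cdot\mu''=0\}$, and let $(v_i)$ be dense in its unit ball. With independent standard normals $\xi_i$, the random function $w=\sum_i2^{-i}\xi_iv_i$ has full support in $\mathcal W$. For each $q\notin P$, almost surely $w\cdot q\ne0$. By Fubini's theorem, there is a dense sequence $(w_j)$ in $\mathcal W$ such that each set $\{q\notin P:w_j\cdot q=0\}$ is null for all three measures $\kappa_x$.

Suppose $q,\tilde q\notin P$ and $\tilde q\notin tq+P$ for every $t>0$. Then some $w\in\mathcal W$, and hence some $w_j$, has opposite signs at $q$ and $\tilde q$. A saturated set is therefore a union of fibers of $q\mapsto(\operatorname{sign}w_j\cdot q)_j$. By (F2), it belongs to the $\sigma$-algebra on $\Delta\setminus P$ that these signs generate.

The map $D\mapsto\lambda J_D(\mu')+(1-\lambda)J_D(\mu'')-J_D(\mu)$ is a finite signed measure. By the monotone class theorem, it suffices to prove that it is nonnegative on each cell
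$$O=\{q:\sigma_jw_j\cdot q>0\text{ for }j=1,\dots,k\},\qquad\sigma_j\in\{-1,1\}.$$

Add $k$ actions to the problem, with payoffs $-N\sigma_jw_j$. Let the DM keep her original choice on
$$G_N=\{q:V(q)>\max_j(-N\sigma_jw_j\cdot q)\},$$
and otherwise take the first optimal new action. The new actions have expected payoff zero at every $x\in P$. So her payoff at the three posteriors is $J_{G_N}(x)$, which must be convex at the triple.

As $N\to\infty$, a belief in $O$ eventually lies in $G_N$, and a belief with some $\sigma_jw_j\cdot q<0$ eventually does not. By hypothesis, almost no belief in $P$ lies in $G_N$. The remaining beliefs form a null set. Bounded convergence gives $J_{G_N}\to J_O$ at the three posteriors. ∎

### A.3 Lemma 3.5 Proof

*Atomless prior.* Under $\kappa_{\mu_0}$, the density $q^{ac}$ is a random element of the Polish space $L^1(\mu_0)$, so its distribution is concentrated on a $\sigma$-compact set. Let $E_0$ be the linear span of that set and the constant function $1$. Then $E_0$ is also $\sigma$-compact. By (F3),
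$$E=\{x\in M:x^{ac}\in E_0\}$$
is a Borel subspace. It contains $\mu_0$, and $\kappa_{\mu_0}(E)=1$.

Suppose no two posteriors are independent modulo $E$. The densities of posteriors span $L^\infty$, so $L^\infty\subseteq E_0+\mathbb Rf$ for some $f$. The set $F=\{h:|h|\le1\}$, which is closed in $L^1$, is then covered by countably many compact sets. By Baire's theorem, one of them contains a neighborhood in $F$ of some $h\in F$.

Since $\mu_0$ is atomless, there are independent fair signs $r_1,r_2,\dots$ on $\Theta$. The functions $(1-\varepsilon)h+\varepsilon r_k$ lie in $F$, are within $2\varepsilon$ of $h$, and are at distance $\varepsilon$ from one another. For small $\varepsilon$, this contradicts compactness.

Now fix $x\in\Delta^\circ\setminus E$. Take a triple with middle point $\mu_0$ and one endpoint $x$. The set $D=\Delta\setminus(E+\mathbb Rx)$ is Borel by (F1), and it is saturated because $P\subseteq E+\mathbb Rx$. Apply Lemma A.2 to the problem whose only action pays $-1$. It shows that $\kappa_{\mu_0}(D)$ is at least a positive multiple of $\kappa_x(D)$. As $\kappa_{\mu_0}(D)=0$, we get $\kappa_x(D)=0$.

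*Finitely many states.* Let $E$ be the subspace in Theorem 3.3, and let $K=E\cap\Delta$. Since $E$ has codimension at least two, it suffices to prove that each $\kappa_x$ is concentrated on $\operatorname{conv}(K\cup\{x\})$.

For each $q$ outside this set, there is a rational $\ell$ that is positive at $q$, negative on $K\cup\{x\}$, and nonzero at $\mu^*$. For such an $\ell$, we have $W_\ell(\mu^*)=0$, and $W_\ell$ does not change sign near $\mu^*$. An interior local maximum or minimum of a convex function is a global minimum, so $W_\ell\ge0$. Since $\ell\cdot x<0$, it follows that $\kappa_x(\ell\cdot q>0)=0$. Take the union over the countably many $\ell$. ∎

### A.4 Proposition 3.6 Proof

Let $E$ be as in the definition of thinness. Give $X=\operatorname{span}\Delta^\circ$ the essential supremum norm of densities, so that $\Delta^\circ$ is open in its affine hull.

Call two posteriors a **generic pair** if they are linearly independent modulo $E$. Any two distinct posteriors on the line through a generic pair are again generic. We also have:

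$(*)$ For any $x,x'\in\Delta^\circ\setminus E$, the posteriors that form generic pairs with both are dense in $\Delta^\circ$.

Indeed, such a posterior need only avoid the two proper subspaces $X\cap(E+\mathbb Rx)$ and $X\cap(E+\mathbb Rx')$. Choose $v\in X$ outside both. Each subspace meets any line in direction $v$ at most once, so we may perturb a given posterior along $v$ and renormalize.

Let $x\in\Delta^\circ\setminus E$. Under $\kappa_x$, a belief $q\ne x$ almost surely has a unique expression $q=\alpha x+e$ with $e\in E\setminus\{0\}$. Put
$$\omega=e/\|e\|_{TV},\qquad r=\alpha/\|e\|_{TV}.$$
These are Borel functions of $q$ by (F1), and $q$ is a positive multiple of $rx+\omega$. We do not yet know that $r$ or $\omega$ is nonnegative.

Let $\Omega$ be the unit sphere of $E$. Let $\gamma_x$ be the distribution of $(r,\omega)$ on the event $q\ne x$, a measure of mass at most one. Let $\nu_x$ be its marginal on $\Omega$.

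Consider a triple with generic endpoints, so that $P\cap E=\{0\}$. Under each of the three measures $\kappa_x$, the event $q\in P$ is almost surely the event $q=x$. For Borel $B\subseteq\Omega$, the event $\{q\ne x,\ \omega\in B\}$ is almost surely the event that $q$ lies in
$$\Delta\cap\{v+t\omega:v\in P,\ t>0,\ \omega\in B\}.$$
This set is Borel by (F1), is saturated, and does not depend on $x$. Lemma A.2 therefore applies to these events in any problem with $V<0$ at the three posteriors.

**Step 1: $\nu_x$ does not depend on $x$.** For a triple with generic endpoints, choose $k\in\mathcal C$ with $k\cdot\mu'=\varepsilon>0$ and $k\cdot\mu''=1$. Lemma A.2, applied to the single action $-k$, gives
$$(\lambda\varepsilon+1-\lambda)\,\nu_\mu(B)\ge\lambda\varepsilon\,\nu_{\mu'}(B)+(1-\lambda)\,\nu_{\mu''}(B).$$
Letting $\varepsilon\to0$ gives $\nu_\mu\ge\nu_{\mu''}$. Any generic pair $\mu,\mu''$ can be completed to such a triple, in either order, so equality holds. By $(*)$, all the $\nu_x$ equal one measure $\bar\nu$.

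**Step 2: convexity over generic lines.** For $x\notin E$, define
$$\Phi_B(x,y)=y\,\gamma_x(\omega\in B,\ ry>1).$$
Take a triple with generic endpoints and real numbers $y',y''$, and put $y=\lambda y'+(1-\lambda)y''$. We claim that
$$\Phi_B(\mu,y)\le\lambda\Phi_B(\mu',y')+(1-\lambda)\Phi_B(\mu'',y'').\tag{5}$$

Take the bet on any $\ell$, and subtract from both payoffs a constant larger than $\|\ell\|_\infty$. Then Lemma A.2 applies. By Step 1, the constant contributes the same amount at all three posteriors. Hence, for every Borel $B'\subseteq\Omega$,
$$x\mapsto(\ell\cdot x)\,\gamma_x(\omega\in B',\ r\,\ell\cdot x>-\ell\cdot\omega)\tag{6}$$
is convex at the triple.

Let $(\ell_j)$ be dense in $\{\ell\in\mathcal C:\ell\cdot\mu'=y',\ \ell\cdot\mu''=y''\}$, and fix $\varepsilon>0$. For each $\omega\in\Omega$, the measures $\mu',\mu'',\omega$ are linearly independent, so $-\ell_j\cdot\omega\in(1,1+\varepsilon)$ for some $j$. Partition $B$ into Borel sets $B_j$ according to the first such $j$. Apply (6) to each $(\ell_j,B_j)$ and sum.

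At $\mu$, the resulting event lies between $\{\omega\in B,\ ry>1+\varepsilon\}$ and $\{\omega\in B,\ ry>1\}$. The same holds at $\mu'$ with $y'$ and at $\mu''$ with $y''$. Letting $\varepsilon\to0$ proves (5).

**Step 3: $\Phi_B$ has a continuous convex extension to $\Delta^\circ\times\mathbb R$.** Take a ball of radius $3\delta$ in $\Delta^\circ\times\mathbb R$, relative to its affine hull. Since $|\Phi_B(x,y)|\le|y|$, the function is bounded there, say by $K$.

Suppose two points of the concentric ball of radius $\delta$ lie over a generic pair. By (5), $\Phi_B$ is convex on the line through them, and this line continues for a distance $\delta$ beyond each within the larger ball. Their values therefore differ by at most $2K/\delta$ times their distance.

By $(*)$, the same bound holds for any two points of the smaller ball at which $\Phi_B$ is defined: pass through a third point arbitrarily close to the first. So $\Phi_B$ is locally Lipschitz on a dense set, and extends continuously. Generic pairs are dense, so (5) makes the extension convex.

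**Step 4: constructing $C$.** For $x\notin E$, the function $\Phi_B(x,\cdot)$ is convex and is $o(|y|)$ at $0$, because $r$ is finite. It is therefore nonnegative. Taking $y<0$ shows that $r\ge0$ almost everywhere under $\gamma_x$. By continuity, at every $x\in\Delta^\circ$ the function $\Phi_B$ is finitely additive in $B$ and satisfies
$$0\le\Phi_B(x,y)\le y^+\bar\nu(B).$$

Fix any $x\in\Delta^\circ$, and let $F_B(y)$ be the right derivative of $\Phi_B(x,\cdot)$. It is nondecreasing, right-continuous, zero for $y<0$, and at most $\bar\nu(B)$. As a function of $B$, it is finitely additive and dominated by $\bar\nu$, so it is a measure.

The $\bar\nu$-densities of these measures at rational $y$ are almost everywhere nondecreasing in $y$, with values in $[0,1]$. Their right-continuous regularization is a conditional distribution function on $[0,\infty]$. We obtain a measure $\Gamma_x$ for a pair $(C,\omega)$, with marginal $\bar\nu$, such that $\Gamma_x(C\le y,\ \omega\in B)=F_B(y)$. Integrating in $y$ gives
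$$\Phi_B(x,y)=\int(y-C)^+\mathbf 1\{\omega\in B\}\,d\Gamma_x.\tag{7}$$

For $x\notin E$ and $y>0$, divide (7) by $y$:
$$\gamma_x(\omega\in B,\ r>1/y)=\int(1-C/y)^+\mathbf 1\{\omega\in B\}\,d\Gamma_x.$$
Thus $(r,\omega)$ has the same distribution as $(U/C,\omega)$, with $U$ uniform and independent of $(C,\omega)$.

In particular, $C>0$ and $(U/C)x+\omega$ is a positive measure, almost everywhere. By Fubini's theorem, for almost every $(C,\omega)$ this holds for values of $U$ arbitrarily close to zero. Hence $\omega\ge0$, which means $\omega\in\Delta$, for $\bar\nu$-almost every $\omega$. Normalizing $rx+\omega$ gives $q=(Ux+C\omega)/(U+C)$.

For every $x\in\Delta^\circ$, put $Z=\omega$ and
$$\mathbb P_x=\Gamma_x+(1-\bar\nu(\Omega))\,\delta_{(0,\mu_0)}.$$
The last term accounts for the event $q=x$. Condition 2 of Definition 3.1 holds by construction, and condition 3 holds by (7) and Step 3. Condition 1 holds at every $x\notin E$.

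**Step 5: posteriors in $E$.** Let $\kappa'$ be the randomly conservative rule defined by $(\mathbb P_x)$. It is Blackwell monotone by Proposition 3.4, and it agrees with $\kappa$ off $E$.

Let $x\in\Delta^\circ\cap E$. The line through $x$ and a posterior outside $E$ meets $E$ only at $x$. Along this line, the two rules' payoffs from any bet are convex, hence continuous, so they also agree at $x$. Applying this to the bet on $\ell-t$ gives
$$\kappa_x(\ell\cdot q>t)=\kappa'_x(\ell\cdot q>t)\quad\text{for all }t\ne\ell\cdot x.$$
So every $\ell\cdot q$ has the same distribution under both measures. By the Cramér–Wold theorem, $\kappa_x=\kappa'_x$. ∎

### A.5 Corollary 3.7 and Example 3.8 Proofs

*Corollary 3.7.* A rule of the stated form has $W=pV$ plus an affine function, so it is monotone. Conversely, take a representation and put $p=\mathbb P_\mu(C<\infty)$. By Lemma A.1(a), neither $p$ nor the distribution of $Z$ on $\{C=\infty\}$ depends on $\mu$.

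Given $0<C<\infty$ and $Z\ne\mu$, the belief has an atomless distribution. So if $\mu$ is not an atom of $\nu$, countable support forces $C\in\{0,\infty\}$ almost surely. Equivalently, $\Psi_\Delta(\mu,y)=py^+$. There are only countably many atoms, so continuity along lines extends this identity to every $\mu$. The stated form follows. ∎

*Example 3.8.* Let $\bar u_\theta$ be the average of $u_{a^*(q)}$ over the facet $q(\theta)=0$. Then
$$(n-1)W(\mu)=\sum_\theta(1-\mu(\theta))\,\bar u_\theta\cdot\mu.$$
The second derivative of the right side in a direction $v$ with $\sum_\theta v(\theta)=0$ is $-2\sum_\theta v(\theta)\,\bar u_\theta\cdot v$.

A chord of $\Delta$ in direction $v$ enters at a point $q^-$ of a facet with $v(\theta)>0$, and leaves at a point $q^+$ of a facet with $v(\theta)<0$. The projection of facet $\theta$ along $v$ has volume proportional to $|v(\theta)|$. The second derivative is therefore a positive multiple of the integral, over chords, of
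$$(u_{a^*(q^+)}-u_{a^*(q^-)})\cdot v.$$
This is nonnegative by optimality at $q^+$ and $q^-$. So the rule is monotone.

Its beliefs never have full support. A representation as in Definition 3.1 would thus have $C=\infty$ almost surely, making the rule constant, which it is not. ∎

### A.6 Section 4 Proofs

*Proposition 4.1.* A grounded, monotone rule is randomly conservative by Theorem 3.2 or 3.3. Let $B=\Delta\setminus\{\mu_0\}$. Groundedness forces $C=0$ on $\{Z\in B\}$ under $\mathbb P_{\mu_0}$. So the convex function $\Psi_B(\cdot,1)$ attains its upper bound $\nu(B)$ at $\mu_0$. Every segment ending at $\mu_0$ can be prolonged, so this function is constant.

Hence $C=0$ on $\{Z\ne\mu_0\}$ at every posterior, and we may take $Z=\mu_0$. With a single anchor, (3) shows that condition 3 is equivalent to the stated concavity. This proves both directions.

For the last claim, $\mathbb E_\mu s=\int_0^1\chi(Q_\mu)$, where $\chi(c)=\int_0^1t/(t+c)\,dt$ and $\chi(\infty)=0$. The function $\chi$ is decreasing, and it is continuous and strictly convex on $[0,\infty)$. By (2), at any triple,
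$$\mathbb E_\mu s\le\int_0^1\chi\big(\lambda Q_{\mu'}+(1-\lambda)Q_{\mu''}\big)\le\lambda\mathbb E_{\mu'}s+(1-\lambda)\mathbb E_{\mu''}s.\tag{8}$$
The second inequality is strict unless $Q_{\mu'}=Q_{\mu''}$ almost everywhere. ∎

*Proposition 4.2.* Khintchine's theorem says that a distribution on $(0,\infty)$ has a nonincreasing density exactly when it is the distribution of $UY$, with $Y>0$ independent of $U$. The odds $s/(1-s)$ have density $(1-s)^2f(s)$. So the density condition holds exactly when $s$ can be written as $U/(U+C)$. The atoms at $s=1$ and $s=0$ correspond to $C=0$ and $C=\infty$.

A rule of the stated form is therefore Blackwell monotone. It is non-paternalistically monotone because $V(\mu_0+s(\mu-\mu_0))$ is convex in $\mu$ for each $s$.

Conversely, take the representation in Proposition 4.1. Non-paternalistic monotonicity, applied to the one-action problems $\pm\ell$, makes $(\mathbb E_\mu s)(\mu-\mu_0)$ affine in $\mu$. If $\mu'-\mu_0$ and $\mu''-\mu_0$ are linearly independent, comparing coefficients at a triple gives $\mathbb E_\mu s=\mathbb E_{\mu'}s=\mathbb E_{\mu''}s$. Then (8) holds with equality, so $C$ has the same distribution at $\mu'$ and $\mu''$. Any two posteriors other than $\mu_0$ can be linked in this way through a third. At $\mu_0$, the weight is immaterial. ∎

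*Proposition 4.3.* Put $w=C/(1+C)\in[0,1]$. Since $1-s=C/(U+C)$, integrating over $U$ gives
$$\mathbb E[(1-s)^2\mid C]=w,\qquad \mathbb E[1-s\mid C]=h(w):=\int_0^1\frac{w\,dt}{t+w(1-t)}=\frac{w\log(1/w)}{1-w}.$$
The integral shows that $h$ is increasing and concave. By Jensen's inequality, $b=\mathbb Eh(w)\le h(\mathbb Ew)=h(d)$. Equality holds for constant $C$, and $h$ maps $[0,1]$ onto itself. ∎

## B Two States and Noisy Log-Odds

With two states, we identify a belief with the probability of the high state. No hypothesis on the noise is needed.

**Proposition B.1.** *A rule is Blackwell monotone if and only if, for every $k\in[0,1]$, both $(\mu-k)\kappa_\mu(q>k)$ and $(\mu-k)\kappa_\mu(q\ge k)$ are convex in $\mu\in(0,1)$.*

*Proof.* Both functions are payoffs in two-action problems, so the condition is necessary. In a general problem, let $\sigma(q)$ be the slope in $\mu$ of the payoff of $a^*(q)$. It is nondecreasing, so
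$$\sigma(q)=\sigma(0)+m([0,q))+t(q)\,m(\{q\})$$
for a finite positive measure $m$ and weights $t(q)\in[0,1]$. Also, $V(q)=V(0)+\int_0^q\sigma$. The payoff $V(q)+\sigma(q)(\mu-q)$ therefore equals
$$V(0)+\sigma(0)\mu+\int(\mu-k)\big[t(k)\mathbf 1\{q\ge k\}+(1-t(k))\mathbf 1\{q>k\}\big]\,m(dk).$$
Averaging over $q$ shows that $W$ is convex. ∎

This settles the noisy version of Grether's (1980) rule for a DM who underweights or overweights evidence.

**Proposition B.2.** *Let $\operatorname{logit}q=\beta\operatorname{logit}\mu+\varepsilon$, where $\beta>0$, $\beta\ne1$, and the distribution of the real random variable $\varepsilon$ does not depend on $\mu$. This rule is Blackwell monotone if and only if $\varepsilon$ has a positive density whose logarithm is Lipschitz with constant $1/\beta$.*

*Proof.* The thresholds $k\in\{0,1\}$ impose no restriction. For $k\in(0,1)$, let $x$ and $K$ be the odds of $\mu$ and $k$, and let $G$ be the distribution function of $-\varepsilon/\beta$. With $t=xK^{-1/\beta}$,
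$$\kappa_\mu(q\ge k)=G(\log t),\qquad\mu-k=(1-k)(1-\mu)(x-K).$$
A function $(1-\mu)w(x)$ is convex in $\mu$ exactly when $w$ is convex in $x$. So we need $(t-a)G(\log t)$ to be convex in $t$, where $a=K^{1-1/\beta}$ ranges over $(0,\infty)$.

Letting $a\to0$ and $a\to\infty$ shows that this holds exactly when $tG(\log t)$ is convex and $G(\log t)$ is concave. Concavity gives $G$ a density $g$, so ties are immaterial. Differentiating twice, in the sense of distributions, turns the two conditions into $g+g'\ge0$ and $g-g'\ge0$. These say that $e^yg(y)$ is nondecreasing and $e^{-y}g(y)$ is nonincreasing. Equivalently, $g$ is positive and $\log g$ is $1$-Lipschitz. Rescaling gives the result. ∎

For these rules, logistic or Laplace noise works exactly when its scale is at least $\beta$, and Gaussian noise never works. With two states, even a DM who overreacts can be Blackwell monotone. Such a DM is not grounded, since her beliefs are noisy when she has learned nothing.

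## References

Babaioff, M., R. Kleinberg and A. Slivkins (2013). Multi-parameter mechanisms with implicit payment computation. arXiv:1302.4138.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24, 265–272.

Braghieri, L. (2023). Biased decoding and the foundations of communication. CESifo Working Paper 10432.

de Clippel, G. and X. Zhang (2022). Non-Bayesian persuasion. *Journal of Political Economy* 130, 2594–2642.

Dubins, L. and D. Freedman (1964). Measurable sets of measures. *Pacific Journal of Mathematics* 14, 1211–1222.

Dughmi, S., J. Hartline, R. Kleinberg and R. Niazadeh (2017). Bernoulli factories and black-box reductions in mechanism design. arXiv:1703.04143.

Edwards, W. (1968). Conservatism in human information processing. In *Formal Representation of Human Judgment*. Wiley.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

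Grether, D. (1980). Bayes rule as a descriptive model: The representativeness heuristic. *Quarterly Journal of Economics* 95, 537–557.

Hildenbrand, W. (1983). On the "law of demand." *Econometrica* 51, 997–1019.

Hofstätter, G. and J. Knoerr (2022). Equivariant endomorphisms of convex functions. arXiv:2207.09758.

Iqbal, S. and T. Rainforth (2026). Designing experiments for external decision makers. arXiv:2610.22032.

Kechris, A. (1995). *Classical Descriptive Set Theory*. Springer.

Morris, S. and H. S. Shin (1997). The rationality and efficacy of decisions under uncertainty and the value of an experiment. *Economic Theory* 9, 309–324.

Ogryczak, W. and A. Ruszczyński (2002). Dual stochastic dominance and related mean-risk models. *SIAM Journal on Optimization* 13, 60–78.

Sudakov, V. N. (1959). Linear sets with quasi-invariant measure. *Doklady Akademii Nauk SSSR* 127, 524–525.

Whitmeyer, M. (2023). Blackwell-monotone updating rules. arXiv:2302.13956, revised version.

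Woodford, M. (2020). Modeling imprecision in perception, valuation, and choice. *Annual Review of Economics* 12, 579–601.

Yang, F. and K. H. Yang (2026). Stochastic optimization and coupling. arXiv:2603.11448.
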